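\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{A superlinear grid set with no nondegenerate isosceles triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a superlinear number of points in the $n\times n$ integer grid that
span no isosceles triangle of positive area.  This disproves a conjecture,
recorded by Wu and in OEIS entry A271914, that allows at most $2n-1$ such
points.
\end{abstract}

\begin{theorem}
For every sufficiently large $n$, there is a set $S\subseteq\{1,\ldots,n\}^2$
with
\[
 |S|\geq n\exp\bigl((\log\log n)^{1/30}\bigr)
\]
in which no three points form an isosceles triangle of positive area.
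\end{theorem}

\begin{proof}
Our set is a union of parallel lattice segments.  An isosceles triangle forces
a divisibility relation among the heights of the segments through its
vertices.  We prescribe the heights one prime at a time so that no such
relation holds.

Take a prime $q\equiv3\pmod4$ between $(\log n)^{1/200}$ and
$2(\log n)^{1/200}$, and set $L=\log q$ and
\begin{gather*}
 K=e^{L^{1/25}},\qquad Z_1=e^{L^{1/20}},\qquad H=e^{L^{1/10}},\qquad
 Z_2=e^{L^{9/10}},\qquad M=e^{L^3},\\
 B=\lceil5qH\rceil,\qquad P=4B^6,\qquad Z=P^2,\qquad
 R=\lceil K\sqrt P\rceil,\qquad h_0=Z_1\sqrt P.
\end{gather*}
Then $P=q^{6+o(1)}$ and $R=q^{3+o(1)}$.  All implied constants are absolute.
We write $f\lesssim g$ for $f\leq K^{O(1)}g$, so that $L^{O(1)}\lesssim1$ and
$R^2\lesssim P$, while $K^{O(1)}=Z_1^{o(1)}$.  An integer is
\emph{$x$-smooth} if it has no prime factor above $x$, and $\tau$ is the
divisor function.  Throughout, $s,t$ are coprime positive integers and
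$h=\max(s,t)$.

Two elementary estimates recur.  For $10\leq x\leq Z$ and $D\geq1$, inserting
the factor $(d/D)^{1/\log x}$ and taking the Euler product gives Rankin's bound
\begin{equation}\label{eq:rankin}
 \sum_{d\geq D,\ d\ x\text{-smooth}}\frac{\tau(d)^7}{d}\lesssim D^{-1/\log x}.
\end{equation}
We apply it to sums over $(s,t)$ by using $h^2\geq st$ and putting $d=st$.
Next, a lattice $\Lambda\subseteq\Z^2$ of index $m$ contains at most
$1+2x^2/m$ points $(s,t)$ with $h\leq x$.  Indeed, in order of slope,
consecutive ones span with the origin nonoverlapping triangles of area at
least $m/2$.  Dyadic summation gives
\begin{equation}\label{eq:lattice}
 \sum_{(s,t)\in\Lambda,\ x\leq h\leq M}h^{-2}\lesssim x^{-2}+m^{-1}.
\end{equation}

A \emph{triple} is a list $\Delta=(a,b,c)$ of indices with $c\notin\{a,b\}$.
It is \emph{proper} if also $a\neq b$.  Its two \emph{forms} are
\[
 u_\Delta(y)=y_b-y_c,\qquad w_\Delta(y)=y_b+y_c-2y_a.
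\]
Given a prime $p$, reals $\xi_j$, and integers $y_j$, call $(\Delta,s,t)$ an
\emph{obstruction} if $st$ is $Z$-smooth and
\begin{gather}
 s\mid w_\Delta(y),\qquad t\mid u_\Delta(y),\qquad
 s|u_\Delta(\xi)|\leq3t,\qquad t|w_\Delta(\xi)|\leq3s,\label{eq:divides}\\
 p\mid s^2+t^2,\quad\text{or}\quad\Delta\text{ is proper and }
 p\mid s^2u_\Delta(y)^2+t^2w_\Delta(y)^2.\label{eq:congruence}
\end{gather}
Most of the work goes into the following claim.  \emph{There are a prime
$p\equiv1\pmod4$ in $[P,2P]$, a set $J\subseteq\{1,\ldots,R\}$ with
$|J|\geq R/2$, and $\xi_j\in[0,1]$, $y_j\in\Z$ for $j\in J$, such that there
is no obstruction and every form $f$ satisfies}
\begin{equation}\label{eq:forms}
 |f(\xi)|\geq R^{-4},\qquad p\nmid f(y),\qquad
 \text{the $Z$-smooth part of $f(y)$ is at most $M$}.
\end{equation}

We begin with $p$.  By a \emph{pair} we mean $(s,t)$ with $st$ $Z$-smooth and
$h\leq M$.  A pair is \emph{isotropic} if $p\mid s^2+t^2$, and \emph{short} if
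in addition $h\leq h_0$.  Isotropic pairs lie in two lattices of index $p$ and
have $h\geq\sqrt{P/2}$.  There are $\gg P/L$ choices for $p$, and each pair is
isotropic for $O(L^2)$ of them.  By \eqref{eq:rankin} and Markov's inequality,
at least half of the choices satisfy
\begin{equation}\label{eq:prime}
 \sum_{\text{isotropic}}\frac{\tau(st)^6}{h^2}\lesssim\frac1p,\qquad
 \sum_{\text{isotropic},\ st\ Z_1\text{-smooth}}\frac1{h^2}
 \lesssim\frac1{pZ_1}.
\end{equation}
By \eqref{eq:rankin} with $D=\sqrt{h_0}$, the number of $Z_2$-smooth
$s\leq h_0$ is $\lesssim h_0/H$.  Hence only $o(P/L)$ pairs with $h\leq h_0$
have such an $s$, and each is isotropic for at most one $p$.  We may therefore
fix $p$ so that \eqref{eq:prime} holds and, for every short pair, the largest
prime factor of $s$ exceeds $Z_2$.  Call these largest prime factors
\emph{special}.  There are $O(Z_1^2)$ of them, all less than $p$.  Fix a
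Gaussian prime $\pi$ of norm $p$.

The residues $y_j\bmod p$ come from a quadric.  Let
$G=\{x+iy:x,y\in\{0,\ldots,q-1\}\}$, which represents the field
$F=\Z[i]/(q)$, and define
\[
 \varphi:\Z[i]^3\to\Z[i]/(\pi)\cong\Z/p\Z,\qquad
 \varphi(e)=e_0+e_1B+e_2B^2.
\]
Every nonzero $e\in\ker\varphi$ has an entry of modulus at least $B$.
Otherwise $|e_0+e_1B+e_2B^2|<2B^3\leq|\pi|$, so this sum vanishes in $\Z[i]$,
and then so do $e_0,e_1,e_2$ in turn.

Choose a uniformly random quadratic form in four variables over $F$,
conditioned on being elliptic, an event of probability at least $1/3$.  Its
projective zero set has $q^4+1$ points, no three collinear, with at most
$q^2+1$ in any plane \cite{Hirschfeld}.  Choose distinct affine points
$v_1,\ldots,v_R\in G^3$ on it uniformly, and prescribe
$y_j\equiv\varphi(v_j)\pmod p$.  Any $k\leq5$ points with no three collinear
impose independent conditions on quadratic forms, since all but any one of
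them can be covered by two planes missing that one.  Thus any $k\leq5$ of the
$v_j$ take prescribed values with probability $O(q^{-2k}q^{-4k})$.  Up to a
constant, this is the probability for independent uniform points of $G^3$.

For proper $\Delta$, the second divisibility in \eqref{eq:congruence} says
that, for one choice of sign,
\begin{equation}\label{eq:kernel}
 t\,w_\Delta(v)\pm is\,u_\Delta(v)\in\ker\varphi.
\end{equation}
The entries of this vector have modulus less than $5qh$.  If $h\leq H$, it
must vanish, making $v_a,v_b,v_c$ collinear over $F$.  So \eqref{eq:kernel}
never holds with $h\leq H$.  In the same way, $p\nmid f(y)$ for every form.

For larger $h$, consider independent uniform $v_a,v_b,v_c$ and a nonisotropic
pair with $p\nmid st$.  Their three coefficients in \eqref{eq:kernel} are
nonzero modulo $\pi$, and $\varphi$ is injective on $G^3$.  Given any two of
the points, \eqref{eq:kernel} therefore has probability at most
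$2q^{-6}\ll H^6/p$.  If $H<h\leq q$, then given any one point its probability
is $O(1/p)$.  To see this, note that by packing there are $O((h/H)^6)$
possible kernel vectors.  Each determines $u_\Delta(v)$ modulo $t$ and
$w_\Delta(v)$ modulo $s$, so it arises from $O((q/h)^6)$ values of
$(u_\Delta(v),w_\Delta(v))$.  Such a value determines the other two points,
and $(q/H)^6q^{-12}\ll1/p$.

Now take the $\xi_j$ independently and uniformly in $[0,1]$.  For every prime
$\ell\leq Z$ other than $p$ we shall choose $\ell$-adic integers $y_{j,\ell}$,
and read the $\ell$-part of any divisibility condition in these coordinates.
Let $\mu_\ell$ be Haar measure on $\Z_\ell$ if $\ell$ is not special.  If
$\ell$ is special, Behrend's theorem \cite{Behrend} gives a subset of
$\Z/\ell\Z$ with no nonconstant three-term progression and with size at least
$\ell/A$, where $A=e^{O(\sqrt L)}$.  Let $\mu_\ell$ then be Haar measure
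conditioned on reducing into this subset.  We write $\Prob_0,\E_0$ for the
reference law in which all coordinates are independent, $\xi_j$ and $v_j$ are
uniform, and $y_{j,\ell}$ has law $\mu_\ell$.

A \emph{candidate} is $(\Delta,s,t)$, where $(s,t)$ is a pair with $p\nmid st$
and either the pair is isotropic, or $\Delta$ is proper and $h>H$.  It
\emph{occurs} if \eqref{eq:divides} and \eqref{eq:congruence} hold.  Put
$\rho=1$ for isotropic pairs.  For other pairs put $\rho=1/p$ if $h\leq q$ and
$\rho=H^6/p$ if $h>q$.  The inequalities in \eqref{eq:divides} have
probability $O(\min(s/t,t/s))$.  Hence, if no special prime divides $st$,
\begin{equation}\label{eq:occurs}
 \Prob_0\bigl((\Delta,s,t)\text{ occurs}\bigr)\ll\rho h^{-2},
\end{equation}
even given all coordinates of one index.  Each special prime dividing $st$
multiplies the unconditional bound by at most $A$.  If $\Delta$ is proper and
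the special prime $\ell$ divides $s$, that factor improves to $A^2/\ell$,
because $\ell\mid w_\Delta$ forces all three residues modulo $\ell$ to agree.

Call a candidate $\gamma=(\Delta,s,t)$ \emph{regular} if $\Delta$ is proper,
no special prime divides $st$, and $st$ has a largest prime factor
$\ell(\gamma)>Z_1$.  If $\ell=\ell(\gamma)$ and $\ell^k\parallel st$, the
condition at $\ell$ asks that $\ell^k$ divide one form.  The largest index
appearing in that form is the \emph{owner} of $\gamma$.  Let
$X_\gamma=\ell^{-k}$ if all the other conditions for $\gamma$ to occur hold,
and let $X_\gamma=0$ otherwise.  Put
\[
 W_{j,\ell}=\sum_{\gamma\text{ regular}:\ j\in\Delta,\ \ell(\gamma)=\ell}X_\gamma.
\]
This depends only on $\xi$, $v$, and the coordinates at primes below $\ell$.

Go through the primes in increasing order, and for each prime go through
$j=1,\ldots,R$.  If $W_{j,\ell}>L^{-3}$, draw $y_{j,\ell}$ from $\mu_\ell$ and
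\emph{mark} $j$.  Otherwise draw it from $\mu_\ell$ conditioned on the event
that no regular candidate with owner $j$ and $\ell(\gamma)=\ell$ occurs.  The
excluded set has measure at most $W_{j,\ell}$.  So a regular candidate can
occur only if its owner is marked, and every draw has density at most
$(1-L^{-3})^{-1}$ with respect to $\mu_\ell$.  Integrating in reverse order,
and then using the bound for five of the $v_j$, we obtain
\begin{equation}\label{eq:compare}
 \E\Phi\ll\E_0\Phi
\end{equation}
for every $\Phi\geq0$ that involves at most five indices and $O(L^3)$ primes.

Few indices are marked.  Fix $j$, and split $W_{j,\ell}=W'_\ell+W''_\ell$ into
its isotropic and nonisotropic terms.  For a proper triple $\Delta$, let
$D_\Delta=\prod_f\prod_\ell(1+\nu_\ell(f))$.  Here $f$ runs over the six
forms, up to sign, on the indices of $\Delta$, and $\ell$ over the nonspecial
primes $\ell\leq Z$, $\ell\neq p$.  Given the three coordinates modulo
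$\ell^k$, each $\nu_\ell(f)$ is at least $k+m$ with $\Prob_0$-probability at
most $\ell^{-m}$.  By H\"older's inequality, the factor of $D_\Delta$ at
$\ell$ then has conditional mean at most $(k+1)^6(1+O(1/\ell))$.  Consequently
\begin{equation}\label{eq:weighted}
 \E_0(X_\gamma D_\Delta)\lesssim\tau(st)^6\rho h^{-2}.
\end{equation}
Summing over nonisotropic pairs for which $st$ has largest prime factor
$\ell>Z_1$, we get from \eqref{eq:rankin}
\begin{equation}\label{eq:top-prime}
 R^2\sum\tau(st)^6\rho h^{-2}\lesssim\frac{1+H^6q^{-1/\log\ell}}{\ell}
 \ll\min\bigl(\ell^{-3/4},H^6/\ell\bigr).
\end{equation}
For the last step, note that $H^6q^{-1/\log\ell}\leq1$ when $\ell<H^{24}$.

Condition under $\Prob_0$ on all coordinates of the indices in a proper triple
$\Delta\ni j$.  We bound the conditional means of $W'_\ell$ and $W''_\ell$ by
sorting their terms $(\Delta^*,s,t)$ according to the number of indices of
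$\Delta^*$ outside $\Delta$.  Regular isotropic candidates have $h>h_0$, since
every short pair involves a special prime.

Suppose there are two new indices, so that \eqref{eq:occurs} applies.  The
isotropic pairs with $\ell\mid st$ lie in four lattices of index $p\ell$.  By
\eqref{eq:lattice} they contribute
$\lesssim R^2(h_0^{-2}+1/(p\ell))\lesssim1/Z_1$.  The other pairs contribute
$\lesssim\ell^{-3/4}$ by \eqref{eq:top-prime}.

Suppose there is one new index.  If it appears in $u_{\Delta^*}$, every
condition in \eqref{eq:divides} is still random, and the two contributions are
$\lesssim R/p$ and $\lesssim Rq^{-6}$.  Otherwise $u_{\Delta^*}$ is known, and
the part of $t$ prime to $\ell$ must divide it.  The sum of
$\ell^{-\nu_\ell(t)}$ over such $t$ is at most $2D_\Delta$.  The conditions on
$w_{\Delta^*}$ bound the mean of a term by a constant times
\[
 \ell^{-\nu_\ell(t)}s^{-1}\min(1,s/t)=\ell^{-\nu_\ell(t)}h^{-1},
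\]
with a further factor $q^{-6}$ for a nonisotropic pair.  For an isotropic
pair, $t$ confines $s$ to two classes modulo $p$.  The contributions are thus
$\lesssim D_\Delta R(1/h_0+1/p)$ and $\lesssim D_\Delta Rq^{-6}$.

The terms with no new index total $O(D_\Delta/\ell)$.  Altogether, the
conditional means of $W'_\ell$ and $W''_\ell$ are $\lesssim D_\Delta/Z_1$ and
$\lesssim D_\Delta(\ell^{-3/4}+q^{-2})$, respectively.  Expand one factor of
each square and apply \eqref{eq:weighted}, \eqref{eq:prime}, and
\eqref{eq:top-prime}.  Using \eqref{eq:compare} on each product of two terms,
we find
\[
 \sum_\ell\E W_{j,\ell}^2
 \ll\sum_\ell\E_0\bigl((W'_\ell)^2+(W''_\ell)^2\bigr)
 \lesssim\frac1{Z_1}+\sum_{Z_1<\ell\leq Z}
 \Bigl(\ell^{-3/2}+\frac{H^6}{q^2\ell}\Bigr)\lesssim Z_1^{-1/2}.
\]
Hence $j$ is marked with probability $\lesssim L^6Z_1^{-1/2}$, which is $o(1)$.

Next we check the size conditions.  Up to sign there are at most $R^3$ forms,
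so with probability $1-O(1/R)$ all have $|f(\xi)|\geq R^{-4}$.  A form whose
$Z$-smooth part exceeds $M$ has a $Z$-smooth divisor in $(M,MZ]$.  By
\eqref{eq:compare} and the proof of \eqref{eq:rankin}, this has probability
$\lesssim M^{-1/\log Z}\leq q^{-15}$.  The special primes change the Euler
product by a bounded factor, because their sum $\sum A/\ell$ is at most
$Z_2^{-1/2}$.  Likewise, a form is divisible by
$\kappa=\lceil30L^{1/10}\rceil$ distinct special primes with probability
$O(Z_2^{-\kappa/2})=O(q^{-15})$.  As $R^3=q^{9+o(1)}$, with probability
$1-o(1)$ neither event happens for any form.

It is therefore enough to count the irregular candidates in which each of
$s,t$ has fewer than $\kappa$ special prime factors.  For them
\eqref{eq:occurs} loses at most $A_*=A^{2\kappa}=Z_2^{o(1)}$.  By
\eqref{eq:compare}, we may estimate the expected number that occur under
$\Prob_0$.  Improper triples contribute $\lesssim A_*R^2/p$.  Proper triples
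with $st$ $Z_1$-smooth contribute, by \eqref{eq:prime} and \eqref{eq:rankin},
\[
 \lesssim\frac{R^3}{p}
 \Bigl(\frac1{Z_1}+H^{-1/\log Z_1}+H^6q^{-1/\log Z_1}\Bigr)\lesssim\frac R{Z_1}.
\]
Proper triples with a special prime dividing $s$ contribute
$\lesssim RA_*A^2H^6/Z_2$, by the improved factor.

In the remaining irregular candidates, a special prime $\ell$ divides $t$ and
none divides $s$, so $(s,t)$ is not short.  Take a short pair $(s_0,t_0)$ with
$\ell\mid s_0$.  If $(s,t)$ is isotropic, then $p\ell$ divides one of
$ss_0\pm tt_0$.  That integer is nonzero, since otherwise $(s,t)=(t_0,s_0)$
would be short.  Thus $h\geq p\ell/(2h_0)$, and \eqref{eq:lattice} gives
$\sum h^{-2}\lesssim1/(p\ell)$ over these pairs.  Over nonisotropic pairs with
$\ell\mid t$ we have $\sum\rho h^{-2}\lesssim H^6/(p\ell)$.  Summing over the
special primes gives a contribution $\lesssim RA_*Z_1^2H^6/Z_2$.

All four contributions are $o(R)$.  So there is an outcome that meets the size
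conditions and has only $o(R)$ marked indices and $o(R)$ occurring irregular
candidates.  Remove the marked indices and one index from each such candidate,
leaving $J$.  Let $Q$ be the product of $p$ and, for each prime $\ell\leq Z$
other than $p$, the least power of $\ell$ exceeding $M$.  Choose integers
$y_j$ with the prescribed residues modulo $Q$.  Then \eqref{eq:forms} holds.
Any obstruction would have $h\leq M$ and $p\nmid st$, and \eqref{eq:kernel}
fails for $h\leq H$, so it would be an occurring candidate.  None is left, and
the claim is proved.

A sieve now disposes of the primes above $Z$.  Put
$N=\lfloor n\sqrt p/3\rfloor$.  Since $\log N\asymp q^{200}$, both $Q$ and $M$
are $N^{o(1)}$.  For $j\in J$ choose $Y_j$ independently and uniformly among
the integers congruent to $y_j$ modulo $Q$ in $[\xi_jN,(\xi_j+R^{-5})N]$.
Each $f(Y)$ has the same $Z$-smooth part as $f(y)$, and
\begin{equation}\label{eq:real}
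 f(Y)=\bigl(1+O(1/R)\bigr)f(\xi)N.
\end{equation}
Let $\sigma=R^3\log\log N$, $m=\lceil10\sigma\rceil$, and $z=N^{1/(20m)}$, so
that $z>M^2$.  Call a positive integer \emph{rough} if it has no prime factor
at most $z$.  Let $\mathcal E$ be the event that no prime in $(Z,z]$ divides
any $f(Y)$.  For such a prime $\ell$, let $g(\ell)\leq R^3/\ell\leq1/2$ be the
proportion of vectors modulo $\ell$ on which some form vanishes.  Then
$\sum g(\ell)\leq\sigma$ and $V=\prod(1-g(\ell))\geq e^{-2\sigma}$.

Let $d_1,d_2\leq N^{3/4}$ be rough, with $d_1=1$ if $\Delta$ is improper, and
let $\mathcal D$ be the event that $d_1\mid w_\Delta(Y)$ and
$d_2\mid u_\Delta(Y)$.  A product $d$ of at most $m+1$ distinct primes from
$(Z,z]$ is at most $N^{1/10}$.  Given $Y$ modulo $d$, each $Y_j$ is uniform on
a progression with at least $N^{9/10-o(1)}$ terms and difference $Qd$.  Expose
$Y_c$, then $Y_b$, then $Y_a$.  It follows that the probability that
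$\mathcal D$ holds and every prime of $d$ divides some form is
$(1+O(N^{-1/10}))(d_1d_2)^{-1}\prod_{\ell\mid d}g(\ell)$.  The Bonferroni
inequalities, truncated at $m$ and $m+1$, yield
\[
 d_1d_2\,\Prob(\mathcal D\cap\mathcal E)
 =V+O\bigl((e\sigma/m)^m+e^\sigma N^{-1/10}\bigr)=(1+o(1))V.
\]
Taking $d_1=d_2=1$ as well, we conclude that $\Prob(\mathcal E)>0$ and
\begin{equation}\label{eq:sieve}
 \Prob(\mathcal D\mid\mathcal E)\leq2/(d_1d_2).
\end{equation}

We use this to choose $Y$ with the following property.  \emph{If
$s\mid w_\Delta(Y)$, $t\mid u_\Delta(Y)$, and $1/M\leq s/t\leq M$, and if
either $h\leq N^{2/3}$ or $\Delta$ is improper, then $st$ is $Z$-smooth.}
The standard upper bound sieve \cite{HR} shows that $(1,x]$ contains
$O(x/\log z)$ rough integers.  Hence $\sum1/d\ll m$ over rough $d\leq N$, and
$\sum1/d\ll mL^3/\log N$ over the rough $d>1$ within a factor $M^2$ of any
given number.  Suppose $\mathcal E$ holds and the property fails.  The rough
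parts $s_1,t_1$ of $s,t$ are within a factor $M^2$ of each other, so both
exceed $1$.  For a given proper $\Delta$, apply \eqref{eq:sieve} with
$(d_1,d_2)=(s_1,t_1)$ and sum.  The conditional probability of failure is
$O(m^2L^3/\log N)$.

For improper $\Delta$ we have $w_\Delta=-u_\Delta$, so the rough part of
$u_\Delta(Y)$ is $s_1t_1r$ for some rough $r$.  If $s_1t_1\leq N^{3/4}$, use
$d_2=s_1t_1$.  Otherwise $r\leq2N^{1/4}$.  Since
$N/M^2\leq s_1t_1r\leq2N$, the number $t_1$ is within a factor $M^2$ of
$\sqrt{N/r}$, and we use $d_2=t_1r\leq N^{3/4}$.  In both cases the same bound
results.  The total over all triples is
$O(R^3m^2L^3/\log N)=q^{27-200+o(1)}$, so a suitable $Y$ exists.

With this $Y$, define
\[
 S_0=\{X+iY_j\in\pi\Z[i]:\ j\in J,\ 0\leq X\leq N\}.
\]
For each $j$, divisibility by $\pi$ selects one class of $X$ modulo $p$.  Thus
\[
 |S_0|\geq\frac R2\Bigl\lfloor\frac Np\Bigr\rfloor\geq\frac{Kn}9
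 \geq n\exp\bigl((\log\log n)^{1/30}\bigr).
\]
The similar copy $S_0/\pi\subseteq\Z[i]$ has diameter at most
$N\sqrt{5/p}<n-1$, so it has a translate $S$ in $\{1,\ldots,n\}^2$.

Finally, let $\zeta_1,\zeta_2,\zeta_3\in S_0$ be distinct points with
$|\zeta_2-\zeta_1|=|\zeta_3-\zeta_1|$ and imaginary parts $Y_a,Y_b,Y_c$.  Put
\[
 \zeta_2-\zeta_3=u'+iu,\qquad \zeta_2+\zeta_3-2\zeta_1=w'+iw.
\]
The equality of distances and divisibility by $\pi$ give
\begin{equation}\label{eq:triangle}
 u'w'+uw=0,\qquad p\mid u'^2+u^2,\qquad p\mid w'^2+w^2.
\end{equation}
Suppose $b\neq c$.  After exchanging $\zeta_2$ and $\zeta_3$ if necessary,
$\Delta=(a,b,c)$ is a triple, with $u=u_\Delta(Y)$ and $w=w_\Delta(Y)$ nonzero.
Write $|u'/u|=|w/w'|=\alpha/\beta$ in lowest terms, so that $\alpha\mid w$ and
$\beta\mid u$.  Consider two choices for $(s,t)$: the first is
$(\alpha,\beta)$, and the second is $(|w|/\alpha,|u|/\beta)$ divided by its
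greatest common divisor.  For both,
\[
 s\mid w,\qquad t\mid u,\qquad
 \{s|u|/t,\ t|w|/s\}=\{|u'|,|w'|\}.
\]
Since $|u'|,|w'|\leq2N$, equations \eqref{eq:forms} and \eqref{eq:real} give
the inequalities in \eqref{eq:divides}, and also $1/M\leq s/t\leq M$.

If $\Delta$ is improper or $\max(\alpha,\beta)\leq N^{2/3}$, take the first
choice.  Then $|u'|=s|u|/t$ and $p\nmid u$, so \eqref{eq:triangle} gives
$p\mid s^2+t^2$.  Otherwise take the second.  Then
$h\leq3MN^{1/3}\leq N^{2/3}$, and $|u'|=t|w|/s$ gives $p\mid s^2u^2+t^2w^2$.
Either way $st$ is $Z$-smooth by the choice of $Y$, so $(\Delta,s,t)$ is an
obstruction, contrary to the claim.

Therefore $b=c$.  Now $u=0$ and $u'\neq0$, so \eqref{eq:triangle} gives $w'=0$
and $p\mid w=2(Y_b-Y_a)$.  By \eqref{eq:forms}, $a=b$.  The three points lie
on one line, and their triangle has area zero.
\end{proof}

\paragraph{Attribution and earlier work.}
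Let $T(n,k)$ be the largest size of a subset of the $n\times k$ grid with no
isosceles triangle of positive area.  Wu \cite[Section~6]{Wu} studied this
function and recorded the conjecture $T(n,k)\leq n+k-1$ from OEIS entry
A271914.  The theorem shows that no linear bound holds.  In a stricter problem,
raised by Ellenberg and Jain \cite{EJ}, equally spaced collinear triples are
forbidden too.  There Charton, Ellenberg, Wagner, and Williamson \cite{CEWW}
obtained $\Omega(n/\sqrt{\log n})$ points, Song \cite{Song} gained a factor
$\sqrt{\log\log n}$, and Korsky \cite{Korsky} reached $\Omega(n)$.  Our sets
contain long arithmetic progressions, so they leave open the conjecture of
\cite{CEWW} that the stricter problem has a linear answer.

Carry-free Gaussian digits were used against isosceles right triangles by
K\'arolyi and Solymosi \cite{KS}, elliptic quadrics against collinear grid
points by P\'or and Wood \cite{PW}, and Behrend sets against axis-parallel
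kites by J\'anosik, N\'ador, Nagy, and Simon \cite{JNNS}.  Treating each
congruence at its largest prime, and controlling the distorted measure by
moments, follows the work on covering systems of Hough \cite{Hough} and of
Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba \cite{BBMST}.  The last
step is Brun's pure sieve.  This note was written by an AI system.  The proof
uses no computation and has not been formally verified.

{\footnotesize\raggedright
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{BBMST} P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and
M. Tiba, On the Erd\H{o}s covering problem: the density of the uncovered set,
\emph{Invent. Math.} 228 (2022), 377--414.
\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three
terms in arithmetical progression, \emph{Proc. Natl. Acad. Sci. USA} 32
(1946), 331--332.
\bibitem{CEWW} F. Charton, J. S. Ellenberg, A. Z. Wagner, and G. Williamson,
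PatternBoost: constructions in mathematics with a little help from AI,
arXiv:2411.00566.
\bibitem{EJ} J. S. Ellenberg and L. Jain, Convergence rates for ordinal
embedding, arXiv:1904.12994.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic
Press, 1974.
\bibitem{Hirschfeld} J. W. P. Hirschfeld, \emph{Finite Projective Spaces of
Three Dimensions}, Oxford University Press, 1985.
\bibitem{Hough} B. Hough, Solution of the minimum modulus problem for covering
systems, \emph{Ann. of Math.} 181 (2015), 361--382.
\bibitem{JNNS} M. J\'anosik, A. N\'ador, Z. L. Nagy, and L. B. Simon, Avoiding
configurations of small size in the square grid, arXiv:2601.14465.
\bibitem{KS} G. K\'arolyi and J. Solymosi, A Salem--Spencer-type construction
for large subsets of integer grids with no isosceles right triangles,
arXiv:2607.22828.
\bibitem{Korsky} S. Korsky, Avoiding isosceles triangles in the integer grid,
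arXiv:2611.35008.
\bibitem{PW} A. P\'or and D. R. Wood, No-three-in-line-in-3D,
\emph{Algorithmica} 47 (2007), 481--488.
\bibitem{Song} Y. Song, Sparse coloring for isosceles-free grids: an
AI-assisted proof case study, arXiv:2610.04194.
\bibitem{Wu} C. W. Wu, Counting the number of isosceles triangles in
rectangular regular grids, arXiv:1605.00180.
\end{thebibliography}
\par}

\end{document}
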